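\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Jump kernels blowing up at the boundary: a short proof]
{A short proof of the boundary Harnack principle and Green function estimates for jump kernels blowing up at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Dirichlet form on the half-space $\R^d_+$ with jump kernel $|x-y|^{-d-\alpha}\sB(x,y)$ and killing potential $\kappa x_d^{-\alpha}$, where $\sB$ may be unbounded near the boundary. Kim, Song and Vondra\v{c}ek proved a boundary Harnack principle with exact decay rate and sharp two-sided Green function estimates for this form. We give a short proof of both theorems, in every dimension and for the full range of parameters. Apart from known interior results, it uses two explicit barriers, an absorption argument and a dyadic decomposition of the lifetime.
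\end{abstract}

\maketitle

\noindent{\bf MSC 2020:} Primary 60J45; Secondary 60J46, 60J76.

\section{Introduction}\label{s:intro}

This paper concerns symmetric pure jump processes in $\R^d_+=\{x=(\wt x,x_d):x_d>0\}$, $d\ge1$, with a jump kernel
$$
J(x,y)=|x-y|^{-d-\alpha}\sB(x,y),\qquad 0<\alpha<2,
$$
in which the factor $\sB$ may tend to infinity at the boundary. Such kernels govern the trace of the isotropic stable process on $\R^d_+$, see \cite{BGPR}, and the process behind the non-local Neumann problem of \cite{DRV,Von}. Kim, Song and Vondra\v{c}ek \cite{KSV25} determined the boundary behavior of the harmonic functions and of the Green function. Our aim is to obtain their two main theorems, under the same assumptions, by a much shorter argument.

We begin with the setting of \cite{KSV25}. Let $\Phi:[0,\infty)\to(0,\infty)$ be constant on $[0,2]$, and suppose that for some $0\le\beta_1\le\beta_2<1\wedge\alpha$ and $C_1,C_2>0$,
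\begin{equation}\label{e:Phi}
C_1(R/r)^{\beta_1}\le \Phi(R)/\Phi(r)\le C_2(R/r)^{\beta_2},\qquad 2\le r<R.
\end{equation}
Write $\wt\beta_2$ for the infimum of the positive exponents for which the upper bound holds with some constant. The Borel function $\sB$ is subject to four conditions.

\smallskip\noindent
\textbf{(A1)} $\sB$ is symmetric.

\smallskip\noindent
\textbf{(A2)} When $\alpha\ge1$, there is $\theta>\alpha-1$ such that, for each $a>0$,
$$
|\sB(x,x)-\sB(x,y)|\le C(a)\Big(\frac{|x-y|}{x_d\wedge y_d}\Big)^{\theta}
\quad\text{whenever } x_d\wedge y_d\ge a|x-y|.
$$

\noindent
\textbf{(A3)} $\sB(x,y)\asymp\Phi\big(|x-y|^2/(x_dy_d)\big)$ on $\R^d_+\times\R^d_+$.

\smallskip\noindent
\textbf{(A4)} $\sB(\xi+rx,\xi+ry)=\sB(x,y)$ for all $r>0$ and $\xi\in\partial\R^d_+$.

\smallskip\noindent
The normalizing constant of the stable kernel has been absorbed into $\sB$. With $\e_d=(\wt0,1)$, put
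$$
C(\alpha,a,\sB):=\int_{\R^{d-1}}\int_0^1\frac{(t^a-1)(1-t^{\alpha-1-a})}{(1-t)^{1+\alpha}}\,
\frac{\sB\big(((1-t)\wt u,1),t\e_d\big)}{(1+|\wt u|^2)^{(d+\alpha)/2}}\,dt\,d\wt u .
$$
If $d=1$, all variables with a tilde are read as $0$ and integrations over $\R^{d-1}$ are omitted. Throughout the paper,
\begin{equation}\label{e:p}
p\in(0,\alpha-\wt\beta_2)\cap[(\alpha-1)_+,\alpha-\wt\beta_2)
\qquad\text{and}\qquad \kappa=C(\alpha,p,\sB).
\end{equation}
The constant $\kappa$ is non-negative, and it is finite by Lemma \ref{l:powers} below. It vanishes exactly when $p=\alpha-1$. Let $Y=(Y_t,\P_x)$ be the Hunt process, with lifetime $\zeta$, associated with the closure in $L^2(\R^d_+,dx)$ of the form
$$
\EE(u,u)=\frac12\int_{\R^d_+}\int_{\R^d_+}(u(x)-u(y))^2J(x,y)\,dy\,dx+\kappa\int_{\R^d_+}\frac{u(x)^2}{x_d^{\alpha}}\,dx,
\quad u\in C_c^\infty(\R^d_+).
$$
Functions are set equal to zero at the cemetery, and $\tau_V:=\inf\{t\ge0:Y_t\notin V\}$.

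\begin{defn}
A non-negative Borel function $f$ on $\R^d_+$ is \emph{regular harmonic} in $V$ if $f(x)=\E_x[f(Y_{\tau_V});\tau_V<\infty]$ for every $x\in V$. It is \emph{harmonic} in an open set $V\subset \R^d_+$ if it is regular harmonic in each bounded open set whose closure lies in $V$.
\end{defn}

Let $D_{\wt w}(a,b):=\{x:|\wt x-\wt w|<a,\ 0<x_d<b\}$ and $D(a,b):=D_{\wt 0}(a,b)$. The following are Theorems 1.2 and 1.3 of \cite{KSV25}.

\begin{thm}\label{t:BHP}
Assume \textbf{(A1)}--\textbf{(A4)} and \eqref{e:p}. There is $C\ge1$ with the following property. If $r>0$, $\wt w\in\R^{d-1}$, and $f\ge0$ is harmonic in $D_{\wt w}(2r,2r)$ and vanishes continuously on $B((\wt w,0),2r)\cap\partial\R^d_+$, then
$$
\frac{f(x)}{x_d^p}\le C\,\frac{f(y)}{y_d^p},\qquad x,y\in D_{\wt w}(r/2,r/2).
$$
\end{thm}

\begin{thm}\label{t:gfe}
Assume \textbf{(A1)}--\textbf{(A4)} and \eqref{e:p}. Then $Y$ has a Green function $G$. For each $x$, the function $G(x,\cdot)$ is continuous off $x$ and regular harmonic in $\R^d_+\setminus B(x,\eps)$ for every $\eps>0$. On $\R^d_+\times\R^d_+$,
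\begin{equation}\label{e:gfe}
G(x,y)\asymp
\begin{cases}
\displaystyle\Big(\frac{x_d}{|x-y|}\wedge1\Big)^p\Big(\frac{y_d}{|x-y|}\wedge1\Big)^p\frac1{|x-y|^{d-\alpha}},&\alpha<d;\\[10pt]
\displaystyle\Big(\frac{x\wedge y}{|x-y|}\wedge1\Big)^p\log\Big(e+\frac{x\vee y}{|x-y|}\Big),&\alpha=1=d;\\[10pt]
\displaystyle\Big(\frac{x\wedge y}{|x-y|}\wedge1\Big)^p\,(x\vee y\vee|x-y|)^{\alpha-1},&\alpha>1=d.
\end{cases}
\end{equation}
\end{thm}

The proof in \cite{KSV25} extends a scheme developed for kernels that decay at the boundary, see for instance \cite{KSV24}. It constructs a test function through a long case analysis and derives exit probability estimates by the box method. It then proves a Carleson estimate, interior Green function bounds by Hardy's inequality and capacities, and bounds on Green potentials, and only afterwards Theorem \ref{t:BHP}. The case $\kappa=0$ needs additional arguments. Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV26a} have recently extended the boundary Harnack principle to $C^{1,\eta}$ open sets. Their proof also passes through a box method, Green potentials and a Carleson estimate. In \cite{CKSV26b} they build on it to estimate the heat kernel and, in bounded sets, the Green function.

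None of those intermediate results is needed here, and no result of \cite{KSV25,CKSV26a,CKSV26b} is used. Like \cite{KSV25}, we start from the interior theory in \cite{KSV23}, which is recalled in Section \ref{s:prelim}. The argument then has three steps.

In the first step (Section \ref{s:barriers}) we apply the generator to truncations of $x_d^p$, $x_d^q$ and $|\wt x|^2x_d^p$, where $q$ is slightly larger than $p$. After rescaling, one estimate at the single point $\e_d$ controls all error terms. We keep the factor $x_d^p$ in the lateral term $|\wt x|^2x_d^p$, so the errors are dominated by the contribution of $x_d^q$ rather than by the killing. Hence $\kappa=0$ is not a special case.

The second step (Section \ref{s:BHP}) proves Theorem \ref{t:BHP}. One barrier gives the lower bound. A second barrier shows that a bound $f\le\delta+Mx_d^p$ in a box improves on the axis of the box: $M$ is replaced by an arbitrarily small multiple of $M$, plus a multiple of an interior value of $f$. The small multiple is absorbed into a weighted supremum of $(f-\delta)_+/x_d^p$. This replaces the box method, the Carleson estimate and the Green potential bounds at once.

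In the last step (Sections \ref{s:interior} and \ref{s:full}) we cut the lifetime at the exit times from dyadic balls. This gives the three forms of the interior Green function estimate in one computation. Theorem \ref{t:BHP} carries the estimate to the boundary.

Several of the devices are known. Test functions that combine two powers of the distance to the boundary with a lateral correction appear in \cite{BBC,CKSV12} and, for degenerate kernels, in \cite{CKSV24}. Absorption into a weighted supremum is standard in regularity theory, see \cite{CS} for non-local equations. Analytic proofs of boundary Harnack principles in a related spirit, for uniformly elliptic operators, are given in \cite{DS,RS}. Dyadic decompositions of Green functions are used in \cite{GT,GH}. The inversion in Lemma \ref{l:powers} comes from \cite{BBC,KSV25}. The tail estimate \eqref{e:tail} and the double use of Theorem \ref{t:BHP} in Section \ref{s:full} also follow \cite{KSV25}. We do not discuss the resurrection kernels of \cite[Sections 2 and 11]{KSV25}, which supply examples and are independent of the two theorems.

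\smallskip
\textbf{Notation:} We write $f\asymp g$ if $c^{-1}g\le f\le cg$. Positive constants $c,C,c_1,\dots$ depend only on $d$, $\alpha$, $p$, $\sB$ and the exponents fixed in \eqref{e:beta} and \eqref{e:exponents}, unless another dependence is indicated. We put $g_a(x):=x_d^a$, $D:=D(1,1)$, $U:=D(1/2,1/2)$ and $G\varphi(x):=\E_x\int_0^\zeta\varphi(Y_t)\,dt$.

\section{Interior results and scaling}\label{s:prelim}

Fix $\beta$ with
\begin{equation}\label{e:beta}
\wt\beta_2<\beta<\alpha-p .
\end{equation}
By \eqref{e:p} we have $\alpha-p\le1$ and $\beta<1\wedge\alpha$. From \eqref{e:Phi} and the definition of $\wt\beta_2$,
\begin{equation}\label{e:Phi2}
\Phi(t)\le C\,(1\vee(t/t'))^\beta\,\Phi(t'),\qquad t\ge0,\ t'>0 .
\end{equation}
In particular $c\le\Phi(t)\le C(1\vee t)^\beta$, and $J(x,y)\ge c|x-y|^{-d-\alpha}$. Define
$$
L_0u(x):=\mathrm{p.v.}\int_{\R^d_+}(u(y)-u(x))J(x,y)\,dy,\qquad Lu(x):=L_0u(x)-\kappa x_d^{-\alpha}u(x).
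$$

Conditions \textbf{(A1)}--\textbf{(A4)} imply the hypotheses of \cite{KSV23}, as shown in Section 7 of that paper. We use the following results from it. They hold in general proper open sets and say nothing about boundary decay.

\smallskip\noindent
\textbf{(I1)} \cite[Section 3]{KSV23} The process $Y$ can start from every point of $\R^d_+$, and its part in any relatively compact open subset of $\R^d_+$ is strong Feller.

\smallskip\noindent
\textbf{(I2)} \cite[Theorem 4.8]{KSV23} Let $V$ be a relatively compact open subset of $\R^d_+$. If $u\ge0$ is Borel on $\R^d_+$ and $C^2$ near $\overline V$, and $Lu$ is bounded on $V$, then
$$
\E_xu(Y_{\tau_V})=u(x)+\E_x\int_0^{\tau_V}Lu(Y_t)\,dt,\qquad x\in V.
$$

\noindent
\textbf{(I3)} \cite[Proposition 5.3]{KSV23} If $B(x_0,2r)\subset\R^d_+$, then $\E_x\tau_{B(x_0,r)}\le Cr^\alpha$ for all $x$, and $\E_x\tau_{B(x_0,r)}\ge cr^\alpha$ for $x\in B(x_0,r/3)$.

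\smallskip\noindent
\textbf{(I4)} \cite[Theorems 1.1 and 1.2]{KSV23} If $r\le1$ and $f\ge0$ is harmonic in $B(x_0,r)\subset\R^d_+$, then $f(x)\le Cf(y)$ for $x,y\in B(x_0,r/2)$. If $f$ is also bounded on $\R^d_+$, it is continuous in $B(x_0,r)$.

\smallskip\noindent
\textbf{(I5)} \cite[Proposition 6.2]{KSV23} If $Y$ is transient, there is a symmetric kernel $G(x,y)$, lower semi-continuous in each variable and finite off the diagonal, such that $G\varphi(x)=\int G(x,y)\varphi(y)\,dy$ for all Borel $\varphi\ge0$. The function $G(x,\cdot)$ is harmonic in $\R^d_+\setminus\{x\}$ and regular harmonic in $\R^d_+\setminus B(x,\eps)$ for all $\eps>0$.

\smallskip
We also use the L\'evy system formula. If $f\ge0$ and $W\subset\R^d_+$ is at positive distance from $V$, then
\begin{equation}\label{e:levy}
\E_x[f(Y_{\tau_V});Y_{\tau_V}\in W]=\E_x\int_0^{\tau_V}\int_Wf(y)J(Y_t,y)\,dy\,dt,\qquad x\in V.
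\end{equation}

\begin{lemma}\label{l:scaling}
{\rm(a)} Let $Sz=\xi+rz$ with $\xi\in\partial\R^d_+$ and $r>0$. Then $L_0(u\circ S)=r^\alpha(L_0u)\circ S$, and the law of $(SY_{r^{-\alpha}t})_{t\ge0}$ under $\P_x$ is the law of $Y$ under $\P_{Sx}$.

\noindent{\rm(b)} A non-negative function that is harmonic in an open set is continuous there.
\end{lemma}

\begin{proof}
(a) The first claim is a change of variables. The map $u\mapsto u\circ S$ is a bijection of $C_c^\infty(\R^d_+)$ which multiplies $\EE(u,u)$ by $r^{\alpha-d}$ and $\|u\|_2^2$ by $r^{-d}$. So the two processes have the same Dirichlet form. Their parts in a relatively compact open set have the same $L^2$-semigroup, and by \textbf{(I1)} the same transition function. Now exhaust $\R^d_+$ by such sets.

(b) Let $B=B(x_0,r)$ be a small ball with closure in the open set. In $B$, the function $f$ is the sum of $\E_\cdot[(f\wedge n)(Y_{\tau_B})]$ and $\E_\cdot[(f-n)_+(Y_{\tau_B})]$, and both are harmonic in $B$. The first is continuous by \textbf{(I4)}. The second tends to $0$ at $x_0$ as $n\to\infty$, hence uniformly on $B(x_0,r/2)$ by \textbf{(I4)}.
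\end{proof}

By (a), composition with $S$ preserves harmonicity, and \textbf{(I4)} holds for all $r>0$.

\section{Action of the generator on the barriers}\label{s:barriers}

All estimates of the generator will be reduced to the next lemma.

\begin{lemma}\label{l:basic}
Let $0\le s<\alpha-\beta$ and $B=B(\e_d,1/2)$. Suppose that $u$ is Borel on $\R^d_+$, is $C^2$ in $B$, and
$$
\|u\|:=\|u\|_{C^2(B)}+\sup_{y\in\R^d_+}\frac{|u(y)|}{(1+|y|)^{s}}<\infty .
$$
Then $L_0u(\e_d)$ exists and $|L_0u(\e_d)|\le C(s)\|u\|$. The principal value may also be computed by removing the slabs $\{|y_d-1|\le\eps\}$ instead of balls.
\end{lemma}

\begin{proof}
Let
$$
F(y):=(u(y)-u(\e_d))J(\e_d,y)-\sB(\e_d,\e_d)\,\frac{\nabla u(\e_d)\cdot(y-\e_d)}{|y-\e_d|^{d+\alpha}}\,\ind_B(y).
$$
The subtracted term is odd about $\e_d$, so it contributes nothing to either principal value. It therefore suffices to show that $\int|F|\le c\|u\|$.

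On $B$, the function $\sB(\e_d,\cdot)$ is bounded and $|\sB(\e_d,y)-\sB(\e_d,\e_d)|\le c|y-\e_d|^\theta$, where we take $\theta=0$ if $\alpha<1$. In all cases $\theta>\alpha-1$. Taylor's formula gives the integrable bound
$$
|F(y)|\le c\|u\|\big(|y-\e_d|^{2-d-\alpha}+|y-\e_d|^{1+\theta-d-\alpha}\big),\qquad y\in B.
$$
Off $B$ we have $|y-\e_d|\asymp1+|y|$, so \textbf{(A3)} and \eqref{e:Phi2} yield
$$
|F(y)|\le c\|u\|(1+|y|)^{s+2\beta-d-\alpha}\,y_d^{-\beta}.
$$
Since $\beta<1$, the integral of the right side over $\{2^j\le1+|y|<2^{j+1}\}$ is at most $c\|u\|2^{j(s+\beta-\alpha)}$. This is summable over $j\ge0$.
\end{proof}

\begin{lemma}\label{l:powers}
For $0<a<\alpha-\beta$, the number $C(\alpha,a,\sB)$ is finite and $L_0g_a=C(\alpha,a,\sB)\,g_{a-\alpha}$. It is strictly increasing in $a$ on $((\alpha-1)_+/2,\alpha-\beta)$.
\end{lemma}

\begin{proof}
By scaling, it is enough to compute $L_0g_a(\e_d)$. Put
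$$
k(t):=\int_{\R^{d-1}}J(\e_d,(\wt y,t))\,d\wt y=\int_{\R^{d-1}}J((\wt y,1),t\e_d)\,d\wt y,
$$
where the equality follows from \textbf{(A4)}. By \textbf{(A1)} and \textbf{(A4)}, $k(1/t)=t^{1+\alpha}k(t)$. The substitution $\wt y=(1-t)\wt u$ shows that
\begin{equation}\label{e:C}
C(\alpha,a,\sB)=\int_0^1(t^a-1)(1-t^{\alpha-1-a})\,k(t)\,dt .
\end{equation}
For $y_d\ge1/2$ we have $J(\e_d,y)\le c(|y-\e_d|^{-d-\alpha}+|y-\e_d|^{2\beta-d-\alpha})$. As $2\beta<1+\alpha$, this gives $k(t)\le c(1-t)^{-1-\alpha}$ on $[1/2,1)$.

Remove a slab as in Lemma \ref{l:basic}, and replace $t$ by $1/t$ in the integral over $t>1+\eps$. We get
$$
L_0g_a(\e_d)=\lim_{\eps\to0}\Big(\int_0^{1-\eps}(t^a-1)k(t)\,dt+\int_0^{1/(1+\eps)}(t^{-a}-1)t^{\alpha-1}k(t)\,dt\Big).
$$
The two upper limits differ by less than $\eps^2$, and between them $|t^a-1|k(t)\le c\eps^{-\alpha}$. So $1-\eps$ may be replaced by $1/(1+\eps)$. The two integrands add up to the one in \eqref{e:C}, which has constant sign. This proves the formula and, by Lemma \ref{l:basic}, the finiteness.

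Finally, $(t^a-1)(1-t^{\alpha-1-a})=t^a+t^{\alpha-1-a}-1-t^{\alpha-1}$. For $0<t<1$, its derivative in $a$ is $(t^a-t^{\alpha-1-a})\log t$, which is positive when $2a>\alpha-1$.
\end{proof}

By \eqref{e:p} and \eqref{e:beta}, we can fix $\gamma$, $q$ and $s$ with
\begin{equation}\label{e:exponents}
(\alpha-1)_+/2<\gamma<p<q<s<\alpha-\beta .
\end{equation}
Note that $s-p<1$. With $\lambda(a):=C(\alpha,a,\sB)-\kappa$, Lemma \ref{l:powers} says that
\begin{equation}\label{e:lambda}
Lg_a=\lambda(a)g_{a-\alpha},\qquad \lambda(\gamma)<0=\lambda(p)<\lambda(q).
\end{equation}

\begin{corollary}\label{c:transient}
We have $Gg_{\gamma-\alpha}\le Cg_\gamma$ on $\R^d_+$. In particular, $Y$ is transient and $\E_x\tau_V<\infty$ for every relatively compact open subset $V$ of $\R^d_+$.
\end{corollary}

\begin{proof}
Let relatively compact open sets $V_n$ increase to $\R^d_+$. By \textbf{(I2)} and \eqref{e:lambda}, $|\lambda(\gamma)|\,\E_x\int_0^{\tau_{V_n}}g_{\gamma-\alpha}(Y_t)\,dt\le x_d^\gamma$. By quasi-left-continuity, $\tau_{V_n}\uparrow\zeta$ almost surely.
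\end{proof}

The barriers will be built from the three functions
$$
h_p(x):=x_d^p\,\ind_D(x),\qquad h_q(x):=x_d^q\,\ind_D(x),\qquad \phi(x):=|\wt x|^2x_d^p\,\ind_D(x).
$$

\begin{lemma}\label{l:barriers}
For all $x\in U$,
$$
|Lh_p(x)|+|Lh_q(x)-\lambda(q)x_d^{q-\alpha}|+|L\phi(x)|\le Cx_d^{s-\alpha}.
$$
\end{lemma}

\begin{proof}
Each of the three functions has the form $g_a\psi$, where $a\in\{p,q\}$ and $\psi(y)$ is $\ind_D(y)$ or $|\wt y|^2\ind_D(y)$. Fix $x\in U$ and put $v:=g_a\,(\psi-\psi(x))$. Then
$$
L(g_a\psi)(x)=\psi(x)\lambda(a)x_d^{a-\alpha}+L_0v(x),
$$
so we have to show that $|L_0v(x)|\le cx_d^{s-\alpha}$. Consider
$$
u(z):=x_d^{-s}\,v((\wt x,0)+x_dz)=x_d^{a-s}z_d^a\,\big[\psi((\wt x,0)+x_dz)-\psi(x)\big].
$$
Since $B(x,1/2)\cap\R^d_+\subset D$ and $0<s-a<1$, we have
$$
|\psi(y)-\psi(x)|\le2(1\wedge|y-x|)\le2|y-x|^{s-a},\qquad y\in\R^d_+ .
$$
Hence $|u(z)|\le2(1+|z|)^s$. On $B(\e_d,1/2)$, the expression in square brackets has $C^2$ norm at most $cx_d$, so that of $u$ is at most $cx_d^{1+a-s}\le c$. By Lemmas \ref{l:scaling}(a) and \ref{l:basic}, $|L_0v(x)|=x_d^{s-\alpha}|L_0u(\e_d)|\le cx_d^{s-\alpha}$.
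\end{proof}

\section{The proof of the boundary Harnack principle}\label{s:BHP}

We first collect two consequences of the interior results.

\begin{lemma}\label{l:apriori}
There are $N>0$ and $C_0\ge1$ such that every $f\ge0$ that is harmonic in $D(2,2)$ satisfies
\begin{align}
&C_0^{-1}y_d^{N}f(\e_d)\le f(y)\le C_0\,y_d^{-N}f(\e_d),&&y\in D,\label{e:chain}\\
&0\le L(f\ind_{\R^d_+\setminus D})(x)\le C_0f(\e_d)\,x_d^{s-\alpha},&&x\in U.\label{e:tail}
\end{align}
\end{lemma}

\begin{proof}
Join $\e_d$ horizontally to $(\wt y,1)$, and then vertically to $y$. For each $z$ on this path, $B(z,z_d/2)\subset D(2,2)$. The path can be covered in at most $c(1+\log(1/y_d))$ steps, each going from some $z$ to a point of $B(z,z_d/4)$. Thus \textbf{(I4)} gives \eqref{e:chain}.

Let $B=B(\e_d/2,1/4)$. For $x\in U$, $z\in B$ and $y\in\R^d_+\setminus D$, we have $|x-y|\asymp|z-y|$ and $z_d\asymp1$. So $J(x,y)\le cx_d^{-\beta}J(z,y)$ by \textbf{(A3)} and \eqref{e:Phi2}. By harmonicity, \eqref{e:levy} and \textbf{(I3)},
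$$
f(\e_d/2)\ge\E_{\e_d/2}\int_0^{\tau_B}\!\int_{\R^d_+\setminus D}f(y)J(Y_t,y)\,dy\,dt\ge c\,x_d^{\beta}\int_{\R^d_+\setminus D}f(y)J(x,y)\,dy .
$$
The last integral is $L(f\ind_{\R^d_+\setminus D})(x)$. Now \eqref{e:tail} follows from \eqref{e:chain} and $x_d^{-\beta}\le x_d^{s-\alpha}$.
\end{proof}

We will compare harmonic functions with barriers in the sets
$$
V=\{x:|\wt x|<1/2,\ \eps<x_d<\eta\},\qquad 0<\eps<\eta<1/2 .
$$
A point of $\R^d_+\setminus V$ either lies outside $D$, or belongs to one of three parts of $D$: the \emph{side} $|\wt x|\ge1/2$, the \emph{bottom} $x_d\le\eps$, or the \emph{top} $x_d\ge\eta$. The side is empty if $d=1$.

Let $f\ge0$ be harmonic in $D(2,2)$, and let $u$ be a linear combination of $1$, $h_p$, $h_q$, $\phi$ and $f\ind_{\R^d_+\setminus D}$. By Lemma \ref{l:barriers} and \eqref{e:tail}, each of these five functions satisfies the hypotheses of \textbf{(I2)}. Hence
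$$
(u-f)(x)=\E_x[(u-f)(Y_{\tau_V})]-\E_x\int_0^{\tau_V}Lu(Y_t)\,dt,\qquad x\in V.
$$
This gives the comparison principle:
\begin{equation}\label{e:comparison}
\text{if $Lu\le0$ in $V$ and $f\le u$ in $\R^d_+\setminus V$, then $f\le u$ in $\R^d_+$.}
\end{equation}
The same statement holds with all three inequalities reversed. Note also that $L1\le0$.

\begin{lemma}\label{l:lower}
If $f\ge0$ is harmonic in $D(2,2)$, then $f(t\e_d)\ge cf(\e_d)t^p$ for $0<t<1$.
\end{lemma}

\begin{proof}
Let
$$
u:=h_p+h_q-8\phi-2\eps^p .
$$
By Lemma \ref{l:barriers}, $Lu\ge\lambda(q)x_d^{q-\alpha}-c_1x_d^{s-\alpha}$ in $U$, with $c_1$ independent of $\eps$. Choose $\eta\in(0,1/2)$ with $c_1\eta^{s-q}\le\lambda(q)$. Then $Lu\ge0$ in $V$ for every $\eps\in(0,\eta)$.

Since $h_p+h_q\le2h_p$, we have $u\le0$ outside $D$, on the side and on the bottom. On the top, $u\le2$ and $f\ge C_0^{-1}\eta^Nf(\e_d)$. So $f\ge c_2f(\e_d)u$ off $V$, where $c_2=\eta^N/(2C_0)$. By comparison, this holds everywhere. In particular, $f(t\e_d)\ge c_2f(\e_d)(t^p-2\eps^p)$. Let $\eps\to0$.
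\end{proof}

The next lemma is the main point of the proof. The coefficient $\sigma$ can be as small as we wish, and $A$ does not depend on $\delta$, $M$ or $\eps$.

\begin{lemma}\label{l:improve}
For every $\sigma>0$ there is $A=A(\sigma)\ge1$ with the following property. Let $f\ge0$ be harmonic in $D(2,2)$. Suppose that for some $\delta,M\ge0$ and $\eps>0$,
$$
f\le\delta+Mg_p\ \text{ in }D\qquad\text{and}\qquad f\le\delta\ \text{ in }D(1,2\eps).
$$
Then
$$
f(t\e_d)\le\delta+2\big(\sigma M+Af(\e_d)\big)t^p,\qquad0<t<1 .
$$
\end{lemma}

\begin{proof}
For $K\ge0$, let
$$
u:=\delta+4M\phi+K(2h_p-h_q)+f\ind_{\R^d_+\setminus D}.
$$
By Lemma \ref{l:barriers} and \eqref{e:tail},
\begin{equation}\label{e:Lu}
Lu\le-\lambda(q)Kx_d^{q-\alpha}+c_1\big(M+K+f(\e_d)\big)x_d^{s-\alpha}\quad\text{in }U.
\end{equation}
Choose $\eta\in(0,1/2)$ with $c_1(2+1/\sigma)\eta^{s-q}\le\lambda(q)$, and set
$$
A:=C_0\eta^{-N-p},\qquad K:=\sigma M+Af(\e_d).
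$$
We may assume that $\eps<\eta$. Since $M+K+f(\e_d)\le(2+1/\sigma)K$, it follows from \eqref{e:Lu} that $Lu\le0$ in $V$.

Next we check that $f\le u$ off $V$, using $2h_p-h_q\ge h_p\ge0$. Outside $D$, we have $u=\delta+f$. On the side, $u\ge\delta+Mg_p\ge f$. On the bottom, $u\ge\delta\ge f$. On the top, $u\ge Af(\e_d)\eta^p\ge f$ by \eqref{e:chain}. By \eqref{e:comparison}, $f\le u$ everywhere. As $\phi(t\e_d)=0$, we obtain $f(t\e_d)\le\delta+2Kt^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BHP}]
By Lemma \ref{l:scaling}(a), we may take $r=1$ and $\wt w=\wt0$. We show that
\begin{equation}\label{e:goal}
f(x)\asymp f(\e_d)\,x_d^p,\qquad x\in U .
\end{equation}
For $x\in U$, Lemma \ref{l:lower} applies to $z\mapsto f((\wt x,0)+z/2)$. Together with \eqref{e:chain}, it gives $f(x)\ge cf(\wt x,1/2)x_d^p\ge cf(\e_d)x_d^p$.

For the upper bound, fix $\delta>0$. Since $f$ vanishes continuously on the compact set $\overline D\cap\partial\R^d_+$, there is $\eps>0$ such that $f\le\delta$ in $D(1,2\eps)$. Put $m:=N+p$, $\sigma:=2^{-m-2}$ and
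$$
M:=\sup_{x\in D}\,(1-|\wt x|)^m\,\frac{(f(x)-\delta)_+}{x_d^p}.
$$
By the choice of $\eps$ and \eqref{e:chain}, $M$ is finite.

Let $x\in D$ and $\rho:=(1-|\wt x|)/2$. The function $f^*(z):=f((\wt x,0)+\rho z)$ is harmonic in $D(2,2)$ and is at most $\delta$ in $D(1,2\eps)$. For $y\in D_{\wt x}(\rho,\rho)$ we have $y\in D$ and $1-|\wt y|\ge\rho$. Hence, by the definition of $M$ and \eqref{e:chain},
$$
f^*\le\delta+M\rho^{p-m}g_p\ \text{ in }D,\qquad f^*(\e_d)\le C_0\rho^{p-m}f(\e_d).
$$
If $x_d<\rho$, Lemma \ref{l:improve} applied to $f^*$ with $t=x_d/\rho$ gives
$$
f(x)\le\delta+2\rho^{-m}\big(\sigma M+AC_0f(\e_d)\big)x_d^p .
$$
If $x_d\ge\rho$, the same inequality follows directly from \eqref{e:chain}, because $x_d^{-N}\le\rho^{-m}x_d^p$. Since $1-|\wt x|=2\rho$, taking the supremum over $x$ yields
$$
M\le2^{m+1}\big(\sigma M+AC_0f(\e_d)\big)=\tfrac12M+2^{m+1}AC_0f(\e_d).
$$
Thus $M\le cf(\e_d)$, with $c$ independent of $\delta$. It follows that $f\le\delta+2^mcf(\e_d)g_p$ in $U$. Letting $\delta\to0$ completes the proof of \eqref{e:goal}.
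\end{proof}

\section{Interior Green function estimates}\label{s:interior}

By Corollary \ref{c:transient} and \textbf{(I5)}, the Green function exists and has the regular harmonicity stated in Theorem \ref{t:gfe}. By \eqref{e:levy}, the value of $G(\cdot,y)$ at $y$ does not affect harmonicity away from $y$. We may therefore replace that value by $0$ when applying results on harmonic functions. In particular, $G(x,\cdot)$ is continuous off $x$ by Lemma \ref{l:scaling}(b).

On the diagonal we use the normalization
\begin{equation}\label{e:diagonal}
G(y,y)=\liminf_{x\to y,\ x\ne y}G(x,y).
\end{equation}
The usual excessive version of $G$ satisfies it: lower semi-continuity gives one inequality, and excessiveness with Fatou's lemma gives the other. By Lemma \ref{l:scaling}(a) and continuity,
\begin{equation}\label{e:Gscaling}
G(\xi+rx,\xi+ry)=r^{\alpha-d}G(x,y),\qquad r>0,\ \xi\in\partial\R^d_+ .
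\end{equation}

\begin{prop}\label{p:interior}
If $0<|x-y|<y_d/8$, then
$$
G(x,y)\asymp\int_{|x-y|}^{y_d}r^{\alpha-d-1}\,dr .
$$
\end{prop}

\begin{proof}
By \eqref{e:Gscaling}, we may take $y=\e_d$. For $k\ge1$, let $B_k:=B(\e_d,2^{-k})$ and $\tau_k:=\tau_{B_k}$, and let $\tau_0:=\zeta$. For bounded $\varphi\ge0$ with compact support in $\R^d_+$, define
$$
T_k\varphi(z):=\E_z\int_{\tau_{k+1}}^{\tau_k}\varphi(Y_t)\,dt,\qquad k\ge0 .
$$
By the strong Markov property, $T_k\varphi$ is a non-negative function that is harmonic in $B_{k+1}$. The operator $T_k$ is the difference of the Green operators of two part processes of $Y$. It is therefore symmetric with respect to Lebesgue measure, see \cite[Section 4.1]{FOT}.

We claim that on $B_{k+3}$,
\begin{equation}\label{e:Tk}
T_k\ind_{B_{k+2}}\asymp2^{-k\alpha}\quad\text{if }k\ge1,\qquad T_0\ind_{B_2}\le c .
\end{equation}
The upper bounds follow from \textbf{(I3)} and, for $k=0$, from Corollary \ref{c:transient}. For the lower bound, put $r=2^{-k}$ and choose $w$ with $|w-\e_d|=3r/4$. Then $B(w,r/8)\subset B_k\setminus B_{k+1}$. By \eqref{e:levy}, \textbf{(I3)} and the lower bound on $J$, the following hold uniformly in $k$:
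\begin{itemize}
\item starting in $B_{k+3}$, the process exits $B_{k+1}$ into $B(w,r/24)$ with probability at least $c$;
\item starting in $B(w,r/24)$, it exits $B(w,r/8)$ into $B_{k+4}$ with probability at least $c$;
\item starting in $B_{k+4}$, its mean exit time from $B_{k+2}$ is at least $cr^\alpha$.
\end{itemize}
After the first two jumps, the stay in $B_{k+2}$ takes place between $\tau_{k+1}$ and $\tau_k$. So the strong Markov property gives \eqref{e:Tk}.

Now choose $n\ge2$ with $x\in B_{n+1}\setminus B_{n+2}$, and let $\varphi:=\ind_{B_{n+3}}/|B_{n+3}|$. Since $G(x,\cdot)$ is harmonic in $B_{n+2}$, \textbf{(I4)} gives
$$
G(x,\e_d)\asymp G\varphi(x)=\sum_{k=0}^{n-1}T_k\varphi(x)+\E_x\int_0^{\tau_n}\varphi(Y_t)\,dt .
$$
By \textbf{(I3)}, the last term is at most $c2^{n(d-\alpha)}$. For $k\le n-1$ we have $x\in B_{k+2}$, so by \textbf{(I4)} and symmetry,
$$
T_k\varphi(x)\asymp2^{kd}\int_{B_{k+2}}T_k\varphi(z)\,dz=2^{kd}\int_{B_{n+3}}\varphi(z)\,T_k\ind_{B_{k+2}}(z)\,dz .
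$$
By \eqref{e:Tk}, this is comparable to $2^{k(d-\alpha)}$ for $k\ge1$, and bounded for $k=0$. Hence
$$
G(x,\e_d)\asymp\sum_{k=1}^{n-1}2^{k(d-\alpha)}\asymp\int_{|x-\e_d|}^1r^{\alpha-d-1}\,dr. \qedhere
$$
\end{proof}

\section{Full Green function estimates}\label{s:full}

\begin{proof}[Proof of Theorem \ref{t:gfe}]
Only \eqref{e:gfe} remains to be proved. Suppose first that $0<|x-y|<y_d/8$. Then $x_d\asymp y_d$, and the factors with exponent $p$ in \eqref{e:gfe} equal $1$. The integral in Proposition \ref{p:interior} is comparable to $|x-y|^{\alpha-d}$, to $\log(y/|x-y|)$ or to $y^{\alpha-1}$ in the three respective cases. This proves \eqref{e:gfe} for such pairs, and by \eqref{e:diagonal} also for $x=y$.

For the other pairs, \eqref{e:Gscaling} allows us to assume that $|x-y|=1$, $y_d\le8$ and $x_d\le9$. If $d=1$, then $1\le x\vee y\le9$. So in all three cases \eqref{e:gfe} reduces to
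\begin{equation}\label{e:far}
G(x,y)\asymp x_d^p\,y_d^p .
\end{equation}
We need two observations.

First, $G$ is bounded above and below by positive constants on each compact subset of $\Omega:=\{(x,y)\in\R^d_+\times\R^d_+:x\ne y\}$. Indeed, $G$ is finite on $\Omega$. By \textbf{(I4)} in each variable, every point of $\Omega$ has a neighborhood on which all values of $G$ are comparable. So the zero set of $G$ is open and closed in $\Omega$. It is empty, because each component of $\Omega$ contains pairs covered by Proposition \ref{p:interior}.

Second, $G(\cdot,y)$ vanishes continuously on $\partial\R^d_+$ for each fixed $y$. Indeed, for $z\notin B(y,y_d/2)$, \textbf{(I4)} and Corollary \ref{c:transient} give
$$
G(z,y)\le c(y)\,G\ind_{B(y,y_d/4)}(z)\le c(y)\,z_d^{\gamma}.
$$

Now put $x^*:=(\wt x,x_d\vee\frac1{16})$ and $y^*:=(\wt y,y_d\vee\frac1{16})$. If $x_d<1/16$, the box $D_{\wt x}(1/2,1/2)$ lies within distance $1/\sqrt2$ of $x$, so $G(\cdot,y)$ is harmonic in it. Theorem \ref{t:BHP} with $r=1/4$ gives
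$$
G(x,y)\asymp x_d^p\,G(x^*,y).
$$
If $1/16\le x_d\le 9$, this is trivial. Since $|x^*-y|\ge15/16>1/\sqrt2$, the same argument in the second variable gives
$$
G(x^*,y)\asymp y_d^p\,G(x^*,y^*).
$$
Finally, $7/8\le|x^*-y^*|\le9/8$ and $x_d^*,y_d^*\in[1/16,9]$. After a horizontal translation, $(x^*,y^*)$ therefore lies in a fixed compact subset of $\Omega$. Thus $G(x^*,y^*)\asymp1$, and \eqref{e:far} follows.
\end{proof}

\end{document}
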